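# Level Crossing Analysis of Growing Surfaces Beyond the Formation of Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean frequency $\nu_\alpha^+$ with which a Kardar-Parisi-Zhang surface crosses the level $h-\bar h=\alpha$ upwards has so far been obtained only without surface tension and before sharp valleys appear. We treat all times, with bounds that hold uniformly down to zero surface tension. In every dimension the total $N_{tot}^+=\int\nu_\alpha^+d\alpha$ follows the known $t^{1/2}$ law only until the valleys form. It then stays of order one, whatever the system size. In one dimension it converges to a constant $N_\infty$, and $\nu_\alpha^+$ approaches $N_\infty$ times the probability density of the height, both with power law error bounds. In the limit of delta correlated forcing the crossing curve is found exactly, and it tends to the GOE Tracy-Widom density.

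## 1. Introduction

A surface growing under random forcing roughens, and the usual measure of this is its width $w$. In the dynamic scaling picture [1,2], $w\sim t^\beta$ until the correlations span the sample size $L$, and $w\sim L^\chi$ afterwards. Level crossing analysis, which goes back to Rice [3], probes the height together with its slope. One asks how many times per unit length the profile passes upwards through the level $h-\bar h=\alpha$. This frequency is $\nu_\alpha^+$, and its integral over $\alpha$ is $N_{tot}^+$.

Shahbazi et al. [4] applied this analysis to the Kardar-Parisi-Zhang (KPZ) equation [5] at zero surface tension, before the time $t_*$ at which sharp valleys form. They found $N_{tot}^+\sim t^{1/2}$, as for random deposition, and expected $N_{tot}^+$ to become size dependent in the stationary state. The calculation was extended to $d$ dimensions in [6], again for $t<t_*$, and adapted to crossings of the Burgers velocity in [7]. The master equation used for the height no longer closes once valleys are present.

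The late time behavior of the slope has been studied separately. On a torus of fixed size, the stationary state and moment bounds uniform in the viscosity are known [8,9]. On the line, stationary solutions and convergence to them were established in [10–12]; Ref. [12] also treats the inviscid limit, and existence in any dimension. We do not claim these facts as new. We know of no rate of convergence on the line for homogeneous forcing, since the rates in [13] require damping and a force that decays at infinity. Nor do we know of a result on $\nu_\alpha^+$ for the height after $t_*$.

Here we replace the master equation by the directed polymer representation and prove four results.

1. In every dimension, $N_{tot}^+$ is comparable to $\min(t,t_*)^{1/2}$ at all times, uniformly in the system size and down to zero surface tension.
2. In one dimension, $N_{tot}^+$ converges to a constant $N_\infty$ with error $O((\log t/t)^{1/4})$. This constant has a finite positive limit as $L\to\infty$.
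3. On the line, $\nu_\alpha^+$ factorizes into $N_\infty$ times the height density, with relative error $O(t^{-1/24}\log t)$.
4. For delta correlated forcing, the normalized crossing curve equals the one-point density of the flat KPZ equation at every $t>0$.

Section 2 expresses $\nu_\alpha^+$ through the height and the slope in a way that allows for valleys. Section 3 bounds the wandering of the polymer. Sections 4 to 7 derive the four results in turn, each with its precise statement, and section 8 summarizes them.

## 2. The Level Crossing Analysis of a Surface With Sharp Valleys

The surface starts from $h(x,0)=0$ and obeys

$$\partial_th=\frac g2|\nabla h|^2+\frac\kappa2\nabla^2h+f,\qquad x\in\mathbb R^d. \tag{1}$$

The force is centered and Gaussian, with

$$\mathbb E\,f(x,t)f(x',t')=R(x-x')\,\delta(t-t'),\qquad R(x)=A\,e^{-|x|^2/\sigma^2}. \tag{2}$$

In the notation of [4], $A=2D_0/(\sqrt\pi\sigma)$ and the surface tension is $\kappa/2$. For a periodic sample of side $L$, the function $R$ is periodized. We write $f=\rho*\xi$, where $\xi$ is space-time white noise and $\rho$ is the Gaussian with $\rho*\rho=R$.

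We measure lengths in units of $\sigma$, heights in units of $h_*=(A\sigma^2/g)^{1/3}$ and times in units of $t_*=h_*^2/A$. Up to a numerical factor, $t_*$ is the singularity time of [4]. In these units $g=A=\sigma=1$. Until section 7 we assume

$$0\le\kappa\le1,\qquad 2\le L\le\infty .$$

The positive constants $c,C$ never depend on $t$, $\kappa$ or $L$, and $\|\cdot\|_p$ is the $L^p$ norm over the forcing.

Let $u=\partial_1h$ and $\bar h=\mathbb Eh$. On a unit segment of the $x_1$ axis, let $n_\alpha^+$ count the points where $h-\bar h=\alpha$ and $u>0$, and put $\nu_\alpha^+=\mathbb E\,n_\alpha^+$. The profile is locally Lipschitz even when it has valleys, so the area formula applies. With homogeneity it gives, for every Borel set $S$ of levels,

$$\int_S\nu_\alpha^+\,d\alpha=\mathbb E\big[u_+\,1_S(h-\bar h)\big]. \tag{3}$$

This is Rice's formula in integrated form. Since $\mathbb Eu=0$,

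$$N_{tot}^+=\tfrac12\,\mathbb E|u|. \tag{4}$$

The total (4) is unchanged if $\bar h$ is taken to be the spatial mean of the sample.

For $\kappa>0$ we use the Feynman-Kac formula. Fix $t$ and label the forcing by its *age* $r=t-t'$. Let $X$ be a Brownian path from the origin, with variance $\kappa r$ per coordinate and expectation $\mathbf E$. Then

$$h(0,t)=H[f]\equiv\kappa\log\mathbf E\exp\Big(\frac1\kappa\int_0^tf(X_r,r)\,dr\Big). \tag{5}$$

The normalized weight in (5) defines the polymer average $\langle\cdots\rangle$. For a given path, the exponent and its spatial derivatives are Gaussian. Hence $e^{\pm h/\kappa}$ and all spatial derivatives of $h$ have moments of every order, locally uniformly in time. This justifies the differentiations under averages made below.

The case $\kappa=0$ is reached as a limit. With $V(x,t)=\int_0^tf\,dt'$, the difference $\psi=h-V$ solves a Hamilton-Jacobi-Bellman equation, so that [14]

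$$\psi(x,t)=\sup_a\mathbf E\int_0^t\Big[a_r\cdot\nabla V-\tfrac12|a_r|^2+\tfrac\kappa2\nabla^2V\Big]\Big(x+\int_0^ra+X_r,\ t-r\Big)dr. \tag{6}$$

The supremum is over adapted controls. At $\kappa=0$ this is the Lax-Oleinik formula, which defines the solution with sharp valleys.

The spatial derivatives of $V$ grow at most logarithmically in $x$. So, for $x$ in a compact set, only controls with bounded $\mathbf E\int|a|^2$ matter. For these controls the payoff has bounded second derivatives in $x$. It also converges uniformly when $\kappa\to0$, and when $L\to\infty$ if the periodic noise is obtained by repeating $\xi$ from $[-L/2,L/2]^d$.

In these limits $h$ therefore converges locally uniformly, in probability, with a common semiconvexity bound. The gradients then converge wherever the limit is differentiable. By homogeneity the origin is almost surely such a point. Thus **at fixed $t$, the pair $(h,u)$ converges in probability as $\kappa\to0$ or $L\to\infty$.** It is enough to work with $\kappa>0$ and keep all constants uniform.

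## 3. The Wandering of the Directed Polymer

We need a bound on $X_s$ that does not deteriorate when $t\gg s$. The exponent $3/4$ and the use of dyadic scales come from first passage percolation and polymer theory [15]. Combined with an exact tilting identity, they give a bound uniform in $\kappa$ and $L$.

Let $\mathbb E_s$ be the average over the noise of age at most $s$. Changing this noise by a function $k$ changes the integral in (5) by at most $\sqrt{R(0)s}\,\|k\|_{L^2}$, for every path. Gaussian concentration gives

$$\mathbb P\big(|H-\mathbb E_sH|>a\big)\le2e^{-a^2/(2R(0)s)},\qquad\|H-\mathbb E_sH\|_p\le C\sqrt{ps}. \tag{7}$$

For a deterministic path $\gamma$, put $f_\gamma(x,r)=f(x+\gamma(r),r)$. Since the forcing is white in time, $f_\gamma$ has the same law as $f$. If $\gamma$ vanishes for $s<r\le t$, the older noise is untouched, so $\mathbb E_sH[f_\gamma]=\mathbb E_sH[f]$. Hence

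$$\|H[f_\gamma]-H[f]\|_p\le C\sqrt{ps}. \tag{8}$$

For $s=t$ there is no condition on $\gamma$.

Now take $\gamma(r)=e_1\int_0^rv$ with $v$ deterministic, and let $\ell=\int_0^tv\,dX^1$ and $\|v\|^2=\int v^2dr$. The Cameron-Martin formula gives

$$\kappa\log\langle e^{\theta\ell/\kappa}\rangle=\tfrac12\theta^2\|v\|^2+H[f_{\theta\gamma}]-H[f]. \tag{9}$$

Fix $\theta>0$, and let $\Lambda$ be the larger of the absolute values of (9) at $\pm\theta$. By Markov's inequality, the polymer probability that $\theta|\ell|>\Lambda+\kappa y$ is at most $2e^{-y}$. Therefore $\langle|\ell|^p\rangle^{1/p}\le(\Lambda+Cp)/\theta$. We insert (8) and optimize over $\theta$. If $\gamma$ vanishes beyond age $s$, the result is

$$\big(\mathbb E\langle|\ell|^p\rangle\big)^{1/p}\le C\|v\|\big[(ps)^{1/4}+p^{1/2}\big]. \tag{10}$$

Put $s_j=\min(2^js,t)$ and write

$$\frac{X^1_s}{s}=\sum_{j:\,s_j<t}\Big(\frac{X^1_{s_j}}{s_j}-\frac{X^1_{s_{j+1}}}{s_{j+1}}\Big)+\frac{X^1_t}{t}.$$

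The $j$-th term is an $\ell$ with $\int v=0$ and $\|v\|^2\le1/s_j$. Its path $\gamma$ vanishes beyond age $s_{j+1}\le2s_j$. The last term has $\|v\|^2=1/t$. The bounds (10) form a convergent geometric series, so for all $0<s\le t$ and $p\ge1$,

$$\big(\mathbb E\langle|X^1_s|^p\rangle\big)^{1/p}\le\frac{Y_p(s)}{e},\qquad Y_p(s)\equiv C\big(p^{1/4}s^{3/4}+p^{1/2}s^{1/2}\big). \tag{11}$$

## 4. The Total Number of Crossings for the KPZ Equation at All Times

Put $\tau=\min(t,1)$. We bound the slope by a height difference at unit distance plus the negative part of the curvature.

**Height differences.** For $t\le1$, eq. (7) gives $\|h(e_1,t)-h(0,t)\|_p\le C_p\sqrt t$. For $t\ge1$, let $\gamma(r)=(1-r)_+e_1$. Apply (9) to the forcing $f_\gamma$, with $v=1_{[0,1]}$ and $\theta=1$. The two shifts add up to the constant $e_1$, so Jensen's inequality gives

$$h(e_1,t)\ge H[f_\gamma]+\langle X^1_1\rangle_{f_\gamma}-\tfrac12 .$$

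By (8) and (11), the negative part of $h(e_1,t)-h(0,t)$ has bounded moments. The law of this difference is symmetric, by reflection. At all times its $L^p$ norm is therefore at most $C_p\sqrt\tau$.

**Curvature.** We use a moment version of the one-sided Kruzhkov estimate, compare [9]. Let $m_j=(\partial_j^2h)_-$ and $m=m_1$. The curvature $k=\partial_1^2h$ obeys

$$\partial_tk=\nabla h\cdot\nabla k+|\nabla u|^2+\tfrac\kappa2\nabla^2k+\partial_1^2f,\qquad|\nabla u|^2\ge k^2 .$$

Apply Itô's formula to $m^p$, with $p>d+2$, and integrate by parts using homogeneity. The surface tension contributes a nonpositive term, which leaves

$$\frac d{dt}\mathbb Em^p\le-\mathbb E[m^p\nabla^2h]-p\,\mathbb Em^{p+1}+C_p\,\mathbb Em^{p-2}. \tag{12}$$

We have $-\nabla^2h\le\sum_jm_j$, and all the $m_j$ have the same law. By Hölder's inequality the first term on the right is at most $d\,\mathbb Em^{p+1}$. So $y=\|m\|_p$ satisfies $(y^2)'\le C_p-c_py^3$ with $y(0)=0$. Since $\mathbb Ek=0$, we obtain

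$$\|m\|_p\le C_p\sqrt\tau,\qquad\mathbb E|\partial_1^2h|=2\,\mathbb Em\le C\sqrt\tau. \tag{13}$$

Taylor's formula gives $u(0)\le h(e_1)-h(0)+\int_0^1m(ye_1)\,dy$, and the law of $u$ is symmetric. Hence, for every $p$,

$$\|u\|_p\le C_p\sqrt\tau. \tag{14}$$

**Lower bound.** Integrate (1) over a time $\delta\le t$ and use (13) and (14):

$$\mathbb E\big|h(t)-h(t-\delta)-V(t)+V(t-\delta)\big|\le C\delta\sqrt\tau. \tag{15}$$

The contribution of $V(t)-V(t-\delta)$ to $h(e_1)-h(0)$ is a centered Gaussian of variance $2\delta[R(0)-R(e_1)]\ge c\delta$. It is independent of $h(\cdot,t-\delta)$. Therefore

$$\mathbb E|u|\ge\mathbb E|h(e_1,t)-h(0,t)|\ge c\sqrt\delta-C\delta .$$

We take $\delta=\min(t,\delta_0)$ with $\delta_0$ a small constant, and get $\mathbb E|u|\ge c\sqrt\tau$.

**Early times.** For $t\le1$, eqs. (13) and (15) give $\mathbb E|\psi|\le Ct^{3/2}$ and $\mathbb E|\partial_1^2\psi|\le Ct^{1/2}$. For any $\delta>0$,

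$$\mathbb E|\partial_1\psi|\le2\delta^{-1}\mathbb E|\psi|+\delta\,\mathbb E|\partial_1^2\psi| ,$$

and the choice $\delta=t^{1/2}$ makes this $O(t)$. So $u$ differs by $O(t)$ in mean from $\partial_1V$, which is Gaussian with variance $R_2t$, where $R_2=-\partial_1^2R(0)$.

By (14), the convergence found in section 2 holds for $u$ in every $L^p$. The bounds on $u$ thus pass to $\kappa=0$, and (4) gives our first result.

**Result 1.** *In every dimension $d$, for all $t>0$, $0\le\kappa\le1$ and $2\le L\le\infty$,*

$$c\,\min(t,1)^{1/2}\le N_{tot}^+(t)\le C\,\min(t,1)^{1/2}. \tag{16}$$

*For $t\le1$, $N_{tot}^+=(R_2t/2\pi)^{1/2}+O(t)$, where $R_2=2$ on the infinite substrate.*

In the original units and for $d=1$, the early time law is $N_{tot}^+\propto D_0^{1/2}\sigma^{-3/2}t^{1/2}$, as found in [4,6]. After $t_*$ it gives way to a plateau of order $h_*/\sigma\propto(D_0/g)^{1/3}\sigma^{-2/3}$.

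## 5. The Stationary Number of Crossings in One Dimension

From now on $d=1$. Let $u^{(s)}$ be the slope at $(0,t)$ of the surface that was flat at time $t-s$ and has felt the same forcing since. It depends only on the noise of age at most $s$, and it has the law of $u(0,s)$. We compare it with $u=u^{(t)}$ through the ordering of paths, an idea familiar from last passage percolation [16].

Let $Z_s(x,y)$ be the partition function of the paths going from $x$ at age $0$ to $y$ at age $s$. Put

$$\phi(y)=\kappa\,\partial_x\log Z_s(x,y)\big|_{x=0}.$$

Differentiating $e^{h(x,t)/\kappa}=\int Z_s(x,y)\,e^{h(y,t-s)/\kappa}dy$, and the corresponding formula for the restarted surface, gives

$$u=\int\phi\,d\mu,\qquad u^{(s)}=\int\phi\,d\mu'. \tag{17}$$

Here $\mu$ and $\mu'$ are the laws of $X_s$ for the polymers of lengths $t$ and $s$.

The function $\phi$ has two useful properties.

* *It is nondecreasing.* If $x<x'$ and $y<y'$, two paths $x\to y'$ and $x'\to y$ must meet. Exchanging them at their first meeting shows that $Z_s(x,y)Z_s(x',y')\ge Z_s(x,y')Z_s(x',y)$ [17].
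* *Its mean is $\mathbb E\phi(y)=y/s$.* Indeed $Z_s$ is the heat kernel times an average over Brownian bridges. The law of the second factor does not depend on $(x,y)$, because $f_\gamma$ has the law of $f$.

Thus $d\phi$ is a positive random measure with mean $dz/s$. For $p\ge2$ and $Y=Y_p(s)$, define

$$J=\int\min\big(1,|Y/z|^p\big)\,d\phi(z),\qquad\mathbb EJ\le4Y/s. \tag{18}$$

The variable $J$ also depends only on the noise of age at most $s$.

Let $\Omega$ be the event that the $p$-th absolute moments of $\mu$ and $\mu'$ are both at most $Y^p$. By (11), $\mathbb P(\Omega^c)\le2e^{-p}$. On $\Omega$, the distribution functions of $\mu$ and $\mu'$ differ at $z$ by at most $\min(1,|Y/z|^p)$. Integrating by parts in (17) yields

$$|u-u^{(s)}|\le J\quad\text{on }\Omega. \tag{19}$$

On $\Omega^c$ we use (14) and the Cauchy-Schwarz inequality. With $p=2+\log s$ this gives

$$\mathbb E|u^{(t)}-u^{(s)}|\le C\,(\log s/s)^{1/4},\qquad2\le s\le t. \tag{20}$$

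This bound passes to $\kappa=0$. It is a "one force, one solution" principle with a rate. As the starting time recedes, the slope is a Cauchy family in $L^1$ and converges to a limit $u_\infty$. We set $N_\infty=\frac12\mathbb E|u_\infty|$.

**Result 2.** *For $d=1$, $t\ge2$, $0\le\kappa\le1$ and $2\le L\le\infty$,*

$$|N_{tot}^+(t)-N_\infty(\kappa,L)|\le C\,(\log t/t)^{1/4},\qquad c\le N_\infty(\kappa,L)\le C. \tag{21}$$

Since (21) is uniform, the limit $t\to\infty$ commutes with the limits $\kappa\to0$ and $L\to\infty$ of section 2. In particular $N_\infty(\kappa,L)\to N_\infty(\kappa,\infty)$. So the size dependence expected in [4] disappears for large samples.

## 6. Frequency of a Definite Height After the Singularity Formation

We now take $L=\infty$. For a Gaussian surface the height and the slope at a point are independent, so $\nu_\alpha^+$ is proportional to the height density. The KPZ nonlinearity couples them. We show that the proportionality returns at late times. The slope is set by the recent forcing, while the height contains a Gaussian contribution from the old forcing that is much larger than the effect of the recent one.

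Fix $K\ge1$. Constants may now depend on $K$, and we may assume that $t$ is large. Put

$$s=\frac{t^{1/6}}{\log t},\qquad p=2(K+1)\log t,\qquad W=Y_p(t),\qquad\epsilon=t^{-1/24}\log t .$$

**The Gaussian contribution.** Let $\zeta$ be the integral of $\xi$ over the box $|x|\le2W$, $s\le r\le t$, normalized to unit variance. Averaging over such a box goes back to the variance bounds of Newman and Piza [15]. The variable $\zeta$ is independent of the remaining noise $\xi^\perp$, which includes all the noise of age at most $s$.

Since $\int\rho=\pi^{1/4}$, the function $\omega=\pi^{-1/4}\rho*1_{[-2W,2W]}$ satisfies $0<\omega\le1$. For $|x|\le W$ we have $1-\omega\le2e^{-2W^2}$. From (5),

$$\partial_\zeta H=\frac b{t-s}\int_s^t\langle\omega(X_r)\rangle\,dr,\qquad b=\pi^{1/4}\Big(\frac{t-s}{4W}\Big)^{1/2}\asymp\Big(\frac t{\log t}\Big)^{1/8}. \tag{22}$$

By (11), $\mathbb E\langle1_{|X_r|>W}\rangle\le e^{-p}$ for each $r\le t$. Hence $0\le\partial_\zeta H\le b$ and $\mathbb E(1-\partial_\zeta H/b)\le Ct^{-K-1}$.

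We turn this into a statement about laws with the following standard bound [18]. If $\Psi(\zeta)$ is a smooth centered function of a standard Gaussian, with bounded derivative, its total variation distance from $\zeta$ obeys

$$d_{TV}(\Psi(\zeta),\zeta)\le2\,\mathbb E|1-\Psi'(\zeta)T(\zeta)|,\qquad T(z)=\int_0^1\mathbb E\,\Psi'\big(\lambda z+\sqrt{1-\lambda^2}\,\zeta\big)\,d\lambda. \tag{23}$$

If $0\le\Psi'\le1$, then $0\le T\le1$ and $\mathbb ET(\zeta)=\mathbb E\Psi'(\zeta)$. The distance is then at most $4\,\mathbb E(1-\Psi')$.

We apply this at fixed $\xi^\perp$ to $\Psi=(H-M)/b$, where $M=\mathbb E[H\,|\,\xi^\perp]$. For a Borel set $S$, put $q(y)=\mathbb P(y+b\zeta\in S)$. Let $G$ be any function of the noise of age at most $s$, with $0\le G\le t$. Then

$$\mathbb E[G\,1_S(H)]=\mathbb E[G\,q(M)]+O(t^{-K}). \tag{24}$$

**Removing the recent noise from the height.** Put $M_0=\mathbb E_sM$, which is independent of $G$. The variable $M$ inherits the Lipschitz bound that led to (7). So, except with probability $2t^{-K-1}$,

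$$|M-M_0|\le a\equiv\sqrt{2(K+1)s\log t}.$$

For $|\delta|\le a$ we have

$$q(y+\delta)=\mathbb E\big[1_S(y+b\zeta)\,e^{\zeta\delta/b-\delta^2/2b^2}\big].$$

In the range $|\zeta|\le1+\sqrt{2(K+1)\log t}$, the exponential equals $1+O(ab^{-1}\sqrt{\log t})=1+O(\epsilon)$. The complementary range contributes $O(t^{-K-1})$ to $q(y)$ and to $q(y+\delta)$, because $a\le b$. Therefore

$$|q(y+\delta)-q(y)|\le C\epsilon\,q(y)+Ct^{-K-1}. \tag{25}$$

Eqs. (24) and (25) give $\mathbb E[G1_S(H)]=(1+O(\epsilon))\,\mathbb EG\,\mathbb Eq(M_0)+O(t^{-K})$. For $G=1$ the same formula holds with error $O(t^{-K-1})$. Eliminating $\mathbb Eq(M_0)$, we obtain

$$\mathbb E[G\,1_S(H)]=(1+O(\epsilon))\,\mathbb EG\;\mathbb P(H\in S)+O(t^{-K}), \tag{26}$$

uniformly in $S$ and $G$.

**Removing the old noise from the slope.** Take $G_1=\min(u^{(s)}_+,t)$ and $G_2=\min(J,t)$, with $J$ defined by (18) for the present $s$ and $p$. By (19), $|u_+-G_1|\le G_2$ on $\Omega\cap\{|u|,|u^{(s)}|\le t/2\}$. By (14), the complement of this event has probability $O(t^{-2K})$. The Cauchy-Schwarz inequality then gives

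$$\big|\mathbb E[(u_+-G_1)1_S(H)]\big|\le\mathbb E[G_2\,1_S(H)]+Ct^{-K}.$$

Since $(\log t/s)^{1/4}\le\epsilon$, eqs. (14), (18) and (21) give $\mathbb EG_2\le C\epsilon$ and $|\mathbb EG_1-N_\infty|\le C\epsilon$. Applying (26) to $G_1$ and to $G_2$, we find

$$\big|\mathbb E[(u_+-N_\infty)1_S(H)]\big|\le C\epsilon\,\mathbb P(H\in S)+Ct^{-K}.$$

To reach $\kappa=0$, replace $1_S$ by a continuous function with values in $[0,1]$, pass to the limit, and return to Borel sets by approximation. For every $\kappa\ge0$, $H$ is a convex and strictly increasing function of $\zeta$. Hence $h-\bar h$ has a density, which we call $P(\alpha,t)$. With (3) we arrive at the main result.

**Result 3.** *Let $d=1$ and $L=\infty$. For every $K$ there is a constant $C_K$ such that, for all $t\ge2$, $0\le\kappa\le1$ and every Borel set $S$ of levels,*

$$\Big|\int_S\big[\nu_\alpha^+-N_\infty P(\alpha,t)\big]d\alpha\Big|\le C_K\Big[t^{-1/24}\log t\int_SP(\alpha,t)\,d\alpha+t^{-K}\Big]. \tag{27}$$

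The error is relative, so (27) also resolves narrow windows and the tails of the distribution. Apply it, with $2K$ in place of $K$, to the sets where the next inequality fails upwards or downwards. It follows that, outside a set of levels of length $O(t^{-K})$,

$$|\nu_\alpha^+-N_\infty P(\alpha,t)|\le C_K\,t^{-1/24}\log t\;P(\alpha,t)+t^{-K}. \tag{28}$$

Eq. (24) gives $\mathbb P(H\in S)\le|S|/b+O(t^{-K})$. Hence $\nu_\alpha^+\le C_K(\log t/t)^{1/8}$ outside a similarly small set. The crossings therefore thin out algebraically while their total stays finite. Random deposition behaves in the opposite way: there $\nu_0^+$ is constant and $N_{tot}^+$ diverges [4].

**The limiting shape.** The height is a convex function of the Gaussian noise. By Ehrhard's inequality [19], its distribution function $F$ makes $\Phi^{-1}\circ F$ concave, where $\Phi$ is the standard normal distribution function. We call such laws of Ehrhard type, following [20], where the notion is applied to polymers. The class is closed under weak limits.

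*If laws of Ehrhard type converge weakly to a continuous $F$, their densities converge in $L^1$.* Indeed, on the interval where $0<F<1$, the concave functions $\Phi^{-1}\circ F_n$ converge pointwise. Their derivatives then converge almost everywhere, and Scheffé's lemma applies.

Suppose that $(h-\bar h)/w_t$ converges in law to a continuous $F$, for some scale $w_t$. Then (27) gives

$$\int\Big|\nu_\alpha^+-\frac{N_\infty}{w_t}F'\Big(\frac\alpha{w_t}\Big)\Big|\,d\alpha\longrightarrow0. \tag{29}$$

KPZ universality predicts $w_t\propto t^{1/3}$, with $F$ the centered GOE Tracy-Widom law. This prediction is unproved at fixed $\sigma$, and none of our results assumes it.

## 7. Frequency of a Definite Height for Delta Correlated Forcing

The length $\sigma$ was introduced in [4] to regularize a delta function. In the limit $\sigma\to0$ at fixed positive surface tension, the crossing curve can be identified unconditionally. We keep $d=1$ and $L=\infty$, fix $t>0$, and change units so that $g=\kappa=2D_0=1$. Then $A=1/(\sqrt\pi\sigma)$ and $\int R=1$. In this section levels are measured from $At/2$ instead of $\bar h$, which only translates the curve.

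The function $Z_\sigma=e^{h-At/2}$ solves the Itô stochastic heat equation. We use three known facts.

* $Z_\sigma$ converges in $L^2$ to the white noise solution $Z$ [21].
* For bounded times, $\mathbb E|Z_\sigma(x,t)-Z_\sigma(x',t')|^2\le C(|x-x'|+|t-t'|^{1/2})$, uniformly in $\sigma$ [21].
* $Z(0,t)$ is positive and has a density [22].

Let $\mathcal P(\alpha,t)$ be the density of $\log Z(0,t)$, and let $\Gamma_r$ be the heat kernel of variance $r$. The slope is determined by the Itô integral

$$\partial_xZ_\sigma(0,t)=\int_0^t\!\!\int\Gamma_r'(-y)\,Z_\sigma(y,t-r)\,f(y,r)\,dy\,dr, \tag{30}$$

where $f$ is again labelled by age. Take $s=\sigma$ and define $U=\int_0^s\!\int\Gamma_r'(-y)f(y,r)\,dy\,dr$. This is a centered Gaussian, with

$$\mathbb EU^2=A-(\Gamma_{2s}*R)(0)=A\,[1-O(\sigma^{1/2})].$$

We change (30) in three steps and bound each mean square error by the Itô isometry.

1. Dropping the ages $r>s$ costs at most $C\int_s^t\|\Gamma_r'\|_{L^2}^2dr\le Cs^{-1/2}$.
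2. Replacing $Z_\sigma(y,t-r)$ by $Z_\sigma(0,t-r)$ costs at most $CA\int_0^s\big(\int|\Gamma_r'(y)||y|^{1/2}dy\big)^2dr\le CAs^{1/2}$.
3. Replacing $Z_\sigma(0,t-r)$ by $Z_\sigma(0,t-s)$ costs at most $Cs^{1/2}\,\mathbb EU^2$, because the difference does not depend on $y$.

Thus $\mathbb E|\partial_xZ_\sigma(0,t)-Z_\sigma(0,t-s)U|^2\le CA\sigma^{1/2}$. Both $Z_\sigma(0,t)$ and $Z_\sigma(0,t-s)$ converge to $Z(0,t)>0$, so $(u-U)/\sqrt A\to0$ in probability.

By (5), $Z_\sigma(0,t)$ has the law of a positive martingale evaluated at time $t$. So $\mathbb E\log Z_\sigma$ is nonincreasing, and $\mathbb Eu^2=2\partial_t\mathbb Eh\le A$, as in [11]. This gives uniform integrability, and therefore $\mathbb E|u-U|=o(\sqrt A)$.

Now condition on the noise of age at most $s$, which determines $U$. The variable $\log Z_\sigma(0,t-s)$ is independent of this noise, and its difference from $\log Z_\sigma(0,t)$ tends to zero in probability. Hence the conditional law of $\log Z_\sigma(0,t)$ converges weakly, in probability, to $\mathcal P$.

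The conditional law is of Ehrhard type, since the height is convex in the older noise. By section 6 the convergence therefore holds in total variation, in probability. As $U/\sqrt A$ is bounded in $L^2$, we get, uniformly in $S$,

$$\mathbb E\big[u_+1_S(\log Z_\sigma)\big]=\sqrt{\frac A{2\pi}}\Big[\int_S\mathcal P(\alpha,t)\,d\alpha+o(1)\Big].$$

Finally, $2t^{-1/3}(\log Z(0,t)+t/24)$ converges in law to the GOE Tracy-Widom distribution $F_1$. This was derived by replicas in [23] and proved in [24]. The law $\mathcal P$ is of Ehrhard type, so its density converges as well.

**Result 4.** *For every $t>0$,*

$$\lim_{\sigma\to0}\int\Big|(2\pi^{3/2}\sigma)^{1/2}\,\nu_\alpha^+-\mathcal P(\alpha,t)\Big|\,d\alpha=0. \tag{31}$$

*Moreover,*

$$\lim_{t\to\infty}\lim_{\sigma\to0}\int\Big|(2\pi^{3/2}\sigma)^{1/2}\,\nu_\alpha^+-\frac2{t^{1/3}}F_1'\Big(\frac{2(\alpha+t/24)}{t^{1/3}}\Big)\Big|\,d\alpha=0. \tag{32}$$

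## 8. Conclusion

We have carried the level crossing analysis of the KPZ equation past the formation of sharp valleys. The $t^{1/2}$ law shared by the KPZ equation and random deposition is a transient. In every dimension, $N_{tot}^+$ levels off on the time scale $t_*$, at a value of order $h_*/\sigma$ that does not scale with the sample size.

In one dimension the slope forgets its past at an algebraic rate, uniformly down to zero surface tension. At late times $\nu_\alpha^+$ is a single constant times the height density, so counting crossings measures the height distribution itself. For delta correlated forcing the constant is explicit and the limiting curve is the GOE Tracy-Widom density.

Several questions remain open. We have no closed form for $N_\infty$ at strong coupling, and we do not expect the exponents $1/4$, $1/8$ and $1/24$ to be optimal. At fixed $\sigma$, the Tracy-Widom form of (29) is conditional on one-point universality. Results 2 and 3 rely on the ordering of paths, so extending them to $d\ge2$ needs a different argument.
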